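\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Sc}{\mathcal S}
\newcommand{\HH}{\mathsf H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Positivity of disk potential functions for toric degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

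\begin{abstract}
We prove that the monotone Lagrangian torus attached to a toric degeneration of a Fano manifold has a disk potential with non-negative coefficients. This holds in every dimension and for every normal toric limit. Each open Gromov--Witten invariant is identified with the degree of a proper holomorphic map. It follows that the torus is non-displaceable, that the quantum cohomology has a field summand, and that the manifold carries a Calabi quasimorphism. The same degree gives product formulas for the counts of non-basic disks.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $N$ be a lattice of rank $n$, and let $P\subset N_\R$ be a lattice polytope with primitive vertices and with the origin in its interior. The cones over the faces of $P$ define a normal toric Fano variety $X_P$. A \emph{toric degeneration} of a Fano manifold $X$ is a $\Q$-Gorenstein family over a curve with general fiber $X$ and special fiber $X_P$. Such families are known for flag varieties and spherical Fano manifolds \cite{Cal,AB}, Fano complete intersections \cite{ILP}, polygon spaces \cite{FH}, and moduli spaces of rank two bundles on a curve \cite{Man,BGM}.

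This paper studies the Lagrangian Floer theory of these degenerations. Parallel transport of the central torus fiber of $X_P$ gives a monotone Lagrangian torus $L\subset X$. Its \emph{disk potential function}
\[
W_L(z)=\sum_{\mu(\beta)=2}n_\beta\, z^{\partial\beta}
\]
records the signed counts $n_\beta$ of holomorphic disks of Maslov index two through a point of $L$. It is expected to be a chart of the Landau--Ginzburg mirror of $X$.

When $X_P$ is smooth, only the \emph{basic} disks contribute, one for each vertex of $P$ \cite{CO}. The same is true when $X_P$ has a small resolution \cite{NNU}. In general there are further disks, which run into the singular locus as $X$ degenerates. Kim, Lau and Zheng \cite{KLZ} counted these non-basic disks for equilateral polygon spaces, using the quantum cohomology of two local models. They obtained a Laurent polynomial with positive coefficients and concluded that the torus is non-displaceable. Our main theorem says that this positivity always holds.

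\begin{thmx}\label{thmA}
Let $X$ be a Fano manifold with a toric degeneration to $X_P$, and give the torus $L$ its standard spin structure. Then $n_\beta\ge0$ for every class $\beta$ of Maslov index two. Moreover,
\[
W_L(z)=\sum_{m\in P\cap N}c_mz^m,\qquad c_m\in\Z_{\ge0},
\]
where $c_0=0$ and $c_v=1$ for each vertex $v$ of $P$.
\end{thmx}

A Laurent polynomial with Newton polytope $P$ need not have any critical point. One with non-negative coefficients always has a nondegenerate one, as Galkin observed \cite{Gal}. This has the following consequences.

\begin{thmx}\label{thmB}
Let $X$ and $L$ be as in Theorem~\ref{thmA}, and let $\lambda$ be the minimum of $W_L$ over positive real values of the variables.
\begin{enumerate}
\item The torus $L$ has nonzero Floer cohomology with some rank one local system. In particular, no Hamiltonian diffeomorphism displaces it.
\item The quantum cohomology $QH^*(X;\C)$, at $q=1$, has a direct factor $\C$ on which $c_1(X)$ acts by $\lambda$.
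\item The group $\widetilde{\mathrm{Ham}}(X)$ has a Calabi quasimorphism, and $L$ is superheavy for the associated quasi-state.
\item The regularized quantum period $\sum p_dt^d$ of $X$ has non-negative integer coefficients, and $\limsup p_d^{1/d}=\lambda$.
\end{enumerate}
\end{thmx}

The proof of Theorem~\ref{thmA} also gives a way to compute. For a proper face $F$ of $P$, let $W_F=\sum_{m\in F\cap N}c_mz^m$, and let $O_F\subset X_P$ be the corresponding torus orbit.

\begin{thmx}\label{thmC}
Let $F$ be a proper face of $P$.
\begin{enumerate}
\item The polynomial $W_F$ depends only on the germ of the deformation at any one point of $O_F$.
\item Suppose that this germ is of Minkowski type (Definition~\ref{def:mink}) for a decomposition $F=v_0+F_1+\dots+F_k$ into unimodular simplices. Then
\[
W_F=z^{v_0}\prod_{i=1}^k\ \sum_{v\text{ a vertex of }F_i}z^v.
\]
\item If $F$ is an edge from $v_0$ to $v_0+ke$ with $e$ primitive, then $W_F=z^{v_0}(1+z^e)^k$.
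\end{enumerate}
\end{thmx}

If $P$ is reflexive, every nonzero lattice point of $P$ lies on a proper face, so all of $W_L$ is determined locally.

Two general results on $W_L$ were known. Galkin and Mikhalkin \cite{GM} identified its Newton polytope with $P$. We reprove this and the statement about vertices along the way. Tonkonog \cite{Ton} showed that the classical period of $W_L$ is the regularized quantum period of $X$. Neither result controls the signs of the $n_\beta$. To our knowledge, positivity was available only where the potential had been computed, as in \cite{CO,NNU,PT,BGM,KLZ}. It is a standing assumption on mirror Laurent polynomials in the Fano classification program \cite{CCGGK,CKPT}, and in the treatment of the conifold value in \cite{GHIKLS}. The products in Theorem~\ref{thmC} are those of the Minkowski ansatz of \cite{CCGGK}. Lau \cite{Lau} obtained such products from SYZ fibrations on Altmann's affine smoothings.

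The difficulty is that $n_\beta$ is a real count. Even for an integrable complex structure, the Lagrangian boundary condition is not complex linear, and a regular disk has no evident sign. Nor can one count in the limit $X_P$, since the answer depends on the smoothing.

Our strategy is to replace the boundary condition by a complex one. Near $L$, the manifold $X$ has holomorphic coordinates $y$ with values in $N\otimes\C^*$. We consider all holomorphic disks $f$ that meet an anticanonical divisor once, at the origin, and whose boundary has the form
\[
y(f(\zeta))=x\,\zeta^me^{h(\zeta)},\qquad |\zeta|=1,
\]
with $h$ small. The map sending $f$ to the non-negative Fourier modes of $h$ is holomorphic, proper and Fredholm of index zero, so its degree is non-negative. The negative modes of $h$ tend to zero as $X$ degenerates. This estimate lets us deform the Lagrangian boundary condition to the vanishing of the non-negative modes, and so identifies $c_m$ with that degree. The idea of counting disks by the degree of a finite analytic map is taken from the non-archimedean work of Keel and Yu \cite{KY}.

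We do not prove that $W_L$ is maximally mutable in the sense of \cite{CKPT}. For interior lattice points of $P$, and for faces that are not of Minkowski type, we obtain the degree formula but no closed expression. Appendix~\ref{app} recovers the potential of \cite{KLZ} from Theorems~\ref{thmA} and~\ref{thmC}.

\section{Toric degenerations and monotone tori}

This section sets up coordinates on the degeneration and constructs the torus $L$. Let $M$ be the lattice dual to $N$, let $T=N\otimes\C^*$, and let $\chi^u$ be the character of $u\in M$. The polar polytope is
\[
P^\circ=\{u\in M_\R:\langle u,v\rangle\ge-1\text{ for all }v\in P\}.
\]

\subsection{Toric degenerations}

\begin{definition}
A \emph{toric degeneration} is a flat projective morphism $\pi\colon\X\to B$ to a smooth curve with a point $0\in B$, such that $X_0\simeq X_P$, the fibers $X_t$ for $t\ne0$ are smooth, and $-K_{\X/B}$ is $\Q$-Cartier and relatively ample.
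\end{definition}

We shrink $B$ freely and identify an analytic neighborhood of $0$ with a disk $\Delta$. With K\"ahler forms in the class $c_1$, the smooth fibers are all symplectomorphic, and $X$ stands for any of them.

\begin{lemma}\label{lem:lift}
For $j\ge1$, every section of $\mathcal O(-jK_{X_0})$ extends to a section of $\mathcal O(-jK_{\X/B})$ near $X_0$.
\end{lemma}

\begin{proof}
The variety $X_0$ is klt, so $\X$ is klt near $X_0$ by inversion of adjunction \cite[Theorem 5.50]{KM}. Hence $\mathcal O(-jK_{\X/B})$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}. Its restriction to the Cartier divisor $X_0$ is therefore $\mathcal O(-jK_{X_0})$. The latter has no $H^1$ by Demazure vanishing \cite[Theorem 9.2.3]{CLS}. Now apply cohomology and base change.
\end{proof}

Let $\sigma$ extend the anticanonical section of $X_0$ that defines the toric boundary. Write $\mathcal D$ for its zero divisor and $D_t=\mathcal D\cap X_t$. Choose $\ell$ so that $-\ell K_{\X/B}$ is relatively very ample and $I=\ell P^\circ\cap M$ contains a basis of $M$. Extend the monomial basis of $H^0(X_0,-\ell K_{X_0})$ to sections $s_u$, $u\in I$, with $s_0=\sigma^\ell$. The functions
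\[
y_u=s_u/\sigma^\ell,\qquad u\in I,
\]
embed $\X\setminus\mathcal D$ as a closed subvariety of $\C^I\times\Delta$. On $X_0\setminus D_0=T$ they restrict to the characters $\chi^u$.

The $y_u$ indexed by a basis of $M$ define a holomorphic map $y$ from a neighborhood of $T$ in $\X$ to $T$, which is the identity on $T$. We use two properties of $y$.
\begin{enumerate}
\item[(Y1)] Fix $C>0$. For small $t$, the map $y$ is defined on the set $\{|y_u|\le C\text{ for all }u\}\subset X_t$. On this set $y_u/\chi^u(y)\to1$ uniformly as $t\to0$.
\item[(Y2)] Fix a relatively compact open set $\Omega\subset T$. After shrinking $\Delta$, there is an open set $\U\subset\X\setminus\mathcal D$ containing $\Omega$ such that $(y,\pi)\colon\U\to\Omega\times\Delta$ is biholomorphic, and the $y_u$ are bounded on $\U$.
\end{enumerate}
The first holds because the embedding is closed, so that these sets converge into a compact subset of $T$. The second holds because $\pi$ is a submersion along $T$.

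\subsection{The monotone torus}

Put $\varphi=\ell^{-1}\log\sum_u|y_u|^2$, and normalize $d^c$ so that $dd^c=\frac i{2\pi}\partial\bar\partial$. The form $\omega=dd^c\varphi$ is a multiple of the Fubini--Study form, and it represents $c_1(X_t)$ on each smooth fiber. On $T$, the function $\varphi$ attains its minimum along a single orbit $L_0$ of the compact torus. This orbit is the moment fiber over $0\in P^\circ$.

For small $t>0$, let $L_t\subset X_t$ be the symplectic parallel transport of $L_0$. This is the torus $L$. We identify $H_1(L_t)$ with $N$. The \emph{standard spin structure} is the one induced by the invariant framing of $L_0$. For any $x\in L_0$ we can write
\begin{equation}\label{eq:graph}
y(L_t)=\{x\exp(\rho_t(\theta)+i\theta):\theta\in N_\R/2\pi N\},
\end{equation}
where $\rho_t\colon N_\R/2\pi N\to N_\R$ tends to $0$ in $C^\infty$ as $t\to0$. Let $p_t\in L_t$ be the point with $\theta=0$.

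\begin{lemma}\label{lem:mono}
For $\beta\in H_2(X_t,L_t)$, we have $\omega(\beta)=\beta\cdot D_t$ and $\mu(\beta)=2\,\beta\cdot D_t$. In particular, $L_t$ is monotone.
\end{lemma}

\begin{proof}
The form $d^c\varphi$ vanishes on $L_0$, and the union of the $L_t$ is isotropic for $\omega$. By Stokes' theorem, $d^c\varphi$ has no periods on $L_t$. The Poincar\'e--Lelong formula then gives the first equality.

The section $1/\sigma$ is a holomorphic volume form on $X_t\setminus D_t$ with polar divisor $D_t$. Its phase is constant on $L_0$, and hence null-homotopic on $L_t$. This gives the second equality \cite[Lemma 3.1]{Aur}.
\end{proof}

Let $Z\subset\X$ be the closure of the union of all rational curves of anticanonical degree one in the smooth fibers. These curves form a bounded family. They cover no fiber, because a rational curve through a very general point is free and has degree at least two. Hence $Z\cap X_0$ has dimension less than $n$. Since $L_0$ is Zariski dense in $X_0$, we can fix a point
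\begin{equation}\label{eq:x}
x\in L_0\setminus Z.
\end{equation}

\section{Potential functions of toric degenerations}

Here we recall the disk potential, state the degree formula, and deduce Theorem~\ref{thmB} from Theorem~\ref{thmA}.

\subsection{Disk potential functions}

Let $\beta\in H_2(X_t,L_t)$ have Maslov index two, and let $J$ be a generic compatible almost complex structure. The $J$-holomorphic disks in the class $\beta$ with one boundary marked point form a closed oriented $n$-manifold. The number $n_\beta$ is the degree of its evaluation map to $L_t$. By monotonicity it does not depend on $J$.

Now add an interior marked point and require it to lie on $D_t$. This multiplies the count by $\beta\cdot D_t=1$. The two marked points fix a parametrization by the closed unit disk $\D$. Thus $n_\beta$ is the signed count of $J$-holomorphic maps
\begin{equation}\label{eq:real}
f\colon(\D,\partial\D)\to(X_t,L_t),\qquad [f]=\beta,\qquad f(0)\in D_t,\qquad f(1)=p_t .
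\end{equation}

\subsection{A complex boundary condition}

From now on, holomorphic refers to the integrable structure. Fix $p>2$, and let $\HH$ be the space of boundary values of maps in $W^{1,p}(\D,N_\C)$. It embeds compactly in the continuous maps, and composition with smooth maps is smooth on it. It splits as a topological direct sum
\[
\HH=\HH_+\oplus\HH_-,\qquad h=h_++h_-,
\]
where $h_+$ collects the Fourier modes of non-negative degree and $h_-$ those of negative degree.

\begin{definition}
A \emph{normalized disk} is a $W^{1,p}$ map $f\colon\D\to X_t$, holomorphic in the interior, such that $\sigma\circ f$ has a simple zero at $0$ and no other zero.
\end{definition}

Let $\Omega\Subset T$ be a tubular neighborhood of $L_0$, and take $\U$ as in (Y2). Fix $m\in N$ and a small $\delta>0$. Let $\Sc_t(m)$ be the set of normalized disks with $f(\partial\D)\subset\U$ and
\[
y\circ f=x\,\zeta^me^{h}\ \text{ on }\partial\D,\qquad \|h_+\|<\delta,\quad\|h_-\|<\delta .
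\]
Let $\mathsf B\subset\HH_+$ be the open ball of radius $\delta$, and define
\[
\Phi_t\colon\Sc_t(m)\to\mathsf B,\qquad f\mapsto h_+ .
\]
Taking the class of $f$ in $H_2(X_t,\U\cap X_t)=H_2(X_t,L_t)$ splits $\Sc_t(m)$ into open and closed subsets $\Sc_t(\beta)$ with $\partial\beta=m$.

\begin{theorem}\label{thm:deg}
For sufficiently small $\delta$, and then sufficiently small $t>0$, the space $\Sc_t(m)$ is a complex Banach manifold, and $\Phi_t$ is a proper holomorphic Fredholm map of index zero. Its degree on $\Sc_t(\beta)$ is $n_\beta$.
\end{theorem}

Theorem~\ref{thm:deg} and Theorem~\ref{thmA} are proved in Section~\ref{sec:comp}.

\subsection{The positive critical point}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We begin with Galkin's argument \cite{Gal}. The function $\xi\mapsto\sum c_me^{\langle\xi,m\rangle}$ on $M_\R$ has non-negative coefficients, and its exponents contain the origin in the interior of their convex hull. It is therefore proper and has positive definite Hessian. So $W_L$ has a unique positive critical point $z_0$. This point is nondegenerate, and $W_L(z_0)=\lambda$.

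Give $L$ the local system $z_0$. Its Floer cohomology is then the Clifford algebra of the Hessian \cite[\S4]{Sh}. This proves (1).

For (2) we use a known consequence of nondegeneracy; see \cite{San} and \cite{Gan}. A nondegenerate Clifford algebra is intrinsically formal, smooth and proper. Its Hochschild homology and cohomology are one-dimensional, and its Mukai pairing is nondegenerate. The closed-open map is thus a character $\chi$ of $QH^*(X)$, and $\chi(c_1)=\lambda$ \cite[\S2]{Sh}.

Let $a$ be the image of a generator of Hochschild homology under the open-closed map. That map is a module homomorphism, so $\phi\star a=\chi(\phi)a$ for all $\phi$. The Cardy relation identifies $\langle a,a\rangle$ with the Mukai pairing up to sign, so
\[
\chi(a)\langle a,1\rangle=\langle a,a\rangle\ne0 .
\]
Hence $e=a/\chi(a)$ is an idempotent with $e\star QH^*(X)=\C e$ and $\chi(e)=1$.

By monotonicity, the quantum cohomology over the Novikov field is obtained from $QH^*(X;\C)$ by extension of scalars. The unit of a field summand defines a Calabi quasimorphism and a quasi-state \cite{EP}. A Lagrangian is superheavy for this quasi-state if the closed-open image of that unit is nonzero \cite{FOOOsp}. This proves (3).

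Finally, $p_d$ is the constant term of $W_L^d$ by \cite{Ton} and $c_0=0$. The numbers $c_mz_0^m/\lambda$ form a probability distribution on $N$ with mean zero. So $p_d/\lambda^d$ is the return probability of a centered random walk with finitely many steps. By the local limit theorem it decays polynomially along an arithmetic progression, which gives (4).
\end{proof}

\section{Classification of effective disk classes}

The purpose of this section is to control normalized disks uniformly as $t\to0$. The main tool is the maximum principle.

\subsection{Normalized disks}

For a normalized disk $f$, put
\[
G_u(\zeta)=\zeta^\ell\,y_u(f(\zeta)),\qquad G=(G_u)_{u\in I}.
\]
Since $\sigma^\ell\circ f$ vanishes only at $0$, and to order $\ell$, the map $G$ is holomorphic on $\D$. It is a lift of $f$ to the affine cone over $X_t$, and $G_0=\zeta^\ell$. Let $A$ be the annulus $\{1/2\le|\zeta|\le1\}$.

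\begin{lemma}\label{lem:key}
Let $\Omega\Subset T$ be any open set, let $\U$ be as in \textup{(Y2)}, and let $x\in T$ and $\varepsilon>0$. For all sufficiently small $t\neq0$, every normalized disk $f$ in $X_t$ with $f(\partial\D)\subset\U$ has the following properties.
\begin{enumerate}
\item The map $y\circ f$ is defined on $A$. Hence it equals $x\zeta^me^h$ there, with $m\in N$ and $h$ holomorphic in the interior of $A$.
\item The point $m$ lies in $P$.
\item The negative part $h_-$ of the Laurent series of $h$ satisfies $|h_-|<\varepsilon$ on $\{|\zeta|\ge3/4\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $G$ is bounded on $\partial\D$ by a constant that depends only on $\U$. The same bound holds on $\D$. So the functions $y_u\circ f$ are uniformly bounded on $A$, and (1) follows from (Y1).

Again by (Y1), the winding number of $G_u$ on $\partial\D$ is $\ell+\langle u,m\rangle$. It is non-negative because $G_u$ is holomorphic. Letting $u$ run over the vertices of $\ell P^\circ$ gives (2).

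Suppose that (3) fails for disks $f_j$ in $X_{t_j}$ with $t_j\to0$. Passing to a subsequence, we may assume that $m$ is constant and, by Montel's theorem, that the lifts $G$ converge locally uniformly in the open disk. The embedding of $\X\setminus\mathcal D$ is closed. Hence the $f_j$ converge on the punctured open disk to a holomorphic map $f_\infty$ into $T$.

The coordinates of $f_\infty$ have no zeros, and they have at worst poles at the origin. So $f_\infty=x\zeta^me^{h_\infty}$ with $h_\infty$ holomorphic on the \emph{whole} open disk. On the circle $|\zeta|=2/3$, the $h_j$ converge uniformly to $h_\infty$, up to constants. By Cauchy's formula, $(h_j)_-\to(h_\infty)_-=0$ uniformly on $\{|\zeta|\ge3/4\}$. This is a contradiction.
\end{proof}

By (3), the functions $h_-$ lie in a compact subset of $\HH_-$, and their norms tend to zero uniformly as $t\to0$.

\subsection{Disks with boundary on the torus}

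Return to the point $x$ of \eqref{eq:x}. Let $\HH_\R\subset\HH$ be the subspace of $N_\R$-valued maps. The real linear map
\[
R\colon\HH_+\to\HH_\R\times N_\R,\qquad k\mapsto(\Re k,\ \Im k(1)),
\]
is an isomorphism. Write $\zeta=e^{i\vartheta}$ on $\partial\D$, and set
\[
E(h)=\bigl(\Re h_--\rho_t(m\vartheta+\Im h),\ \Im h_-(1)\bigr).
\]
By \eqref{eq:graph}, a loop $x\zeta^me^h$ lies on $L_t$ and starts at $p_t$ exactly when
\begin{equation}\label{eq:bc}
R(h_+)+E(h)=0
\end{equation}
for a suitable branch of $h$. The norm of $\HH$ is a fractional Sobolev norm of order less than one. Therefore
\begin{equation}\label{eq:lip}
\|\rho_t(m\vartheta+\Im h)\|\le C\|\rho_t\|_{C^1}(1+\|h\|),
\end{equation}
with $C$ independent of $h$, of $t$ and of $m\in P\cap N$.

\begin{proposition}\label{prop:class}
For sufficiently small $t>0$, every holomorphic solution of \eqref{eq:real} with $\mu(\beta)=2$ lies in $\Sc_t(m)$, where $m=\partial\beta\in P$. Moreover, $\|h\|\to0$ uniformly as $t\to0$.
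\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mono} and positivity of intersections, a solution is a normalized disk. Lemma~\ref{lem:key} gives $m\in P$ and $\|h_-\|=o(1)$. Then \eqref{eq:bc} and \eqref{eq:lip} give
\[
\|h_+\|\le o(1)\,(1+\|h_+\|),
\]
so $\|h_+\|=o(1)$.
\end{proof}

\section{Computation of open Gromov--Witten invariants}\label{sec:comp}

In this section we first show that $\Phi_t$ has a degree, and then compare that degree with $n_\beta$. By Lemma~\ref{lem:key} and Proposition~\ref{prop:class}, only the finitely many $m\in P\cap N$ need to be considered.

\subsection{The holomorphic count}

\begin{proposition}\label{prop:fred}
For small $t\ne0$, the space $\Sc_t(m)$ is a complex Banach manifold, and $\Phi_t$ is a holomorphic Fredholm map of index zero. The derivative of $f\mapsto h_-$ is a compact operator.
\end{proposition}

\begin{proof}
Holomorphic $W^{1,p}$ disks in a complex manifold, with no boundary condition, form a complex Banach manifold. Its tangent space at $f$ consists of the holomorphic sections of $f^*TX_t$ \cite{For}. Evaluation at $0$ is a submersion.

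If $f$ is normalized, then $f(0)$ is a smooth point of $D_t$. By Rouch\'e's theorem, every nearby disk whose center lies on $D_t$ is also normalized. So $\Sc_t(m)$ is an open subset of a smooth complex hypersurface, and $\Phi_t$ is holomorphic.

The tangent space $T_f\Sc_t(m)$ consists of the sections of the rank $n$ bundle $E'$ of vector fields along $f$ that are tangent to $D_t$ at $0$. Over $A$, the logarithmic frame of the coordinates $y$ identifies $E'$ with the trivial bundle $N_\C$. In this frame a section is a function $\eta$, and $d\Phi_t(\eta)=\eta_+$.

Use the frame to glue $E'$ to the trivial bundle on $\{|\zeta|>1/2\}\cup\{\infty\}$. This gives a bundle $\mathcal E$ on $\PP^1$. The kernel and cokernel of $d\Phi_t$ are $H^0$ and $H^1$ of $\mathcal E(-\infty)$, so $d\Phi_t$ is Fredholm of index $\deg\mathcal E$.

The section $\sigma$ trivializes $\det E'$. Over $A$, its ratio with the determinant of the logarithmic frame tends to a nonzero constant as $t\to0$. Hence $\deg\mathcal E=0$.

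Finally, $\eta_-$ extends holomorphically to $\{|\zeta|>1/2\}$, with bounds in terms of $\|\eta\|$. So $\eta\mapsto\eta_-$ is compact.
\end{proof}

\begin{proposition}\label{prop:proper}
For small $\delta$ and then small $t\ne0$, the map $\Phi_t$ is proper. If $m=0$, then $\Phi_t^{-1}(0)$ is empty.
\end{proposition}

\begin{proof}
Let $f_j\in\Sc_t(m)$ be a sequence such that $(h_j)_+$ converges in $\mathsf B$. By Lemma~\ref{lem:key}, after passing to a subsequence, $(h_j)_-$ converges to a limit of norm less than $\delta$. On $\U$ each $y_u$ is a holomorphic function of $(y,t)$. So the boundary values of the lifts converge, and the lifts converge in $W^{1,p}(\D)$ to a map $G$ with $G_0=\zeta^\ell$.

If $G(0)\ne0$, then $G$ has no zeros. In this case it defines a normalized disk $f\in\Sc_t(m)$, and $f_j\to f$.

Suppose instead that $G$ vanishes at $0$ to order $k\ge1$. Then $\zeta^{-k}G$ defines a holomorphic disk $f$ in $X_t$, and $\sigma^\ell\circ f$ vanishes at $0$ to order $\ell-k$. Since $X_t$ is smooth, $D_t$ is Cartier, and this order is a multiple of $\ell$. Hence $k=\ell$, and $f$ misses $D_t$. Every $y_u\circ f$ is then holomorphic on $\D$, so its winding number $\langle u,m\rangle$ is non-negative. The origin is interior to $P^\circ$, and therefore $m=0$. This proves properness for $m\ne0$.

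Let $m=0$ and $G(0)=0$. By the maximum principle applied to the $y_u\circ f$, the point $f(0)$ is arbitrarily close to $x$ when $\delta$ and $t$ are small. The $f_j$ have bounded area, and each meets $D_t$ once, while $f$ misses $D_t$. By Gromov compactness, a sphere of anticanonical degree one bubbles off through $f(0)$. So $f(0)\in Z$, which contradicts \eqref{eq:x}.

Lastly, suppose that $m=0$ and $\Phi_t(f)=0$. Then $xe^{h_-}$ extends holomorphically over $\{|\zeta|\ge1\}\cup\{\infty\}$ with values in $\Omega$. So $f$ extends to a rational curve of degree one in $X_t$ that passes close to $x$. This again contradicts \eqref{eq:x}.
\end{proof}

A complex linear Fredholm operator has a canonically oriented determinant line. With this orientation, $\Phi_t$ has a degree on each $\Sc_t(\beta)$, and every point over a regular value counts $+1$. We denote this degree by $d_\beta$. Thus
\begin{equation}\label{eq:pos}
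d_\beta\ge0 .
\end{equation}

\subsection{Comparison with the Lagrangian count}

\begin{proposition}\label{prop:compare}
For small $t>0$, we have $n_\beta=d_\beta$.
\end{proposition}

\begin{proof}
For $s\in[0,1]$, define
\[
\Psi_s\colon\Sc_t(\beta)\to\HH_\R\times N_\R,\qquad \Psi_s(f)=R(h_+)+sE(h).
\]
Then $\Psi_0=R\circ\Phi_t$. By \eqref{eq:bc} and Proposition~\ref{prop:class}, the zeros of $\Psi_1$ are exactly the holomorphic solutions of \eqref{eq:real}. The argument has four steps.

\smallskip
\emph{Step 1. Each $\Psi_s$ is Fredholm of index zero.} On $\{\|h\|<2\delta\}$, the derivative of $h\mapsto\rho_t(m\vartheta+\Im h)$ tends to zero in operator norm as $t\to0$. The terms of $d\Psi_s$ that involve $h_-$ are compact by Proposition~\ref{prop:fred}. Therefore
\[
d\Psi_s=(R+\text{small})\circ d\Phi_t+\text{compact},
\]
and $R+\text{small}$ is invertible.

\smallskip
\emph{Step 2. The zero set of the homotopy is compact.} By Lemma~\ref{lem:key} and \eqref{eq:lip}, every zero has $\|h_+\|\le\delta/2$ when $t$ is small. Take two zeros $(s,h)$ and $(s',h')$, and subtract their equations. Absorbing the small Lipschitz term gives
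\[
\|h_+-h'_+\|\le C\bigl(\|h_--h'_-\|+|s-s'|\bigr).
\]
Any sequence of zeros has a subsequence along which $s$ and $h_-$ converge. Along it $h_+$ converges too, and Proposition~\ref{prop:proper} applies.

Transport the complex orientation of $\det d\Phi_t$ along the homotopy. By cobordism invariance, the degree of $\Psi_1$ at zero is $d_\beta$.

\smallskip
\emph{Step 3. This degree is the count \eqref{eq:real}, up to the choice of orientation.} By monotonicity, a nodal limit of solutions of \eqref{eq:real} would consist of a constant disk and a sphere of Chern number one through $p_t$. For the integrable structure there is no such sphere, because $p_t\notin Z$. So for generic $J$ close to the integrable structure, all solutions of \eqref{eq:real} lie near the compact set $\Psi_1^{-1}(0)$. Their signed count is the degree of the unperturbed Fredholm problem.

That problem consists of the equation $\bar\partial f=0$, the condition $f(0)\in D_t$, and the equation \eqref{eq:bc}. The first two are transverse and cut out $\Sc_t(\beta)$. The remaining equation is $\Psi_1=0$.

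\smallskip
\emph{Step 4. The orientations agree.} At a zero $f$ of $\Psi_1$, the line $\det d\Psi_1$ has two orientations. One is transported from $s=0$. The other is the orientation of Floer theory, which is determined by the framing of $TL_t$ along the boundary of $f$ \cite[Chapter 8]{FOOO}.

In the linearized operators, scale $\rho_t$ to zero, and trivialize $f^*TX_t$ holomorphically. Two pieces of data remain. The first is the logarithmic frame along $\partial\D$, a loop in $\mathrm{GL}_n(\C)$ whose determinant has winding number one. The second is the hyperplane $T_{f(0)}D_t\subset\C^n$.

The linearized homotopy and both orientations are defined for every such pair, and they vary continuously with it. The space of such pairs is connected. So the two orientations differ by a sign that depends only on $n$.

To find the sign, take the trivial degeneration of $\PP^n$ and a basic class. There $\rho_t=0$ and $h_-=0$, the homotopy is constant, and $\Phi_t$ is biholomorphic. So the transported count is $1$. The Floer count for the standard spin structure is also $1$ \cite{Cho,CO}. Hence the sign is positive.
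\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg} and Theorem~\ref{thmA}]
Propositions~\ref{prop:fred}, \ref{prop:proper} and~\ref{prop:compare} prove Theorem~\ref{thm:deg}. With \eqref{eq:pos}, they give $n_\beta\ge0$ and
\[
c_m=\deg\bigl(\Phi_t\colon\Sc_t(m)\to\mathsf B\bigr).
\]
We have $c_m=0$ for $m\notin P$ by Lemma~\ref{lem:key}, and $c_0=0$ by Proposition~\ref{prop:proper}.

Let $v$ be a vertex of $P$. As $t\to0$, the lifts of the disks in $\Phi_t^{-1}(0)\subset\Sc_t(v)$ converge in $W^{1,p}$ to
\[
G_u=\chi^u(x)\,\zeta^{\ell+\langle u,v\rangle}.
\]
One of these exponents is zero, so the disks themselves converge to $f_0=x\zeta^v$. This disk lies in the locus where $\pi$ is a submersion, and it meets $D_0$ transversally. Near $f_0$, the spaces $\Sc_t(v)$ therefore form a smooth family that includes $t=0$. The map $\Phi_0$ is biholomorphic, with inverse $k\mapsto x\zeta^ve^k$. By the implicit function theorem, $\Phi_t^{-1}(0)$ is a single regular point for small $t$. Hence $c_v=1$.
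\end{proof}

\section{Local models}

This section proves Theorem~\ref{thmC}. We move the holomorphic count into a neighborhood of a singular point, and then solve it explicitly.

\subsection{Localizing the count}

Fix a proper face $F$ of $P$, a point $o\in O_F$, and a lattice point $m\in F$. Let $\V$ be a small neighborhood of $o$ in $\X$, realized as a closed analytic subset of the product of a ball with $\Delta$.

There is an $x\in T$ such that the disk $f_0=x\zeta^m$ lies in $\V$. To find one, take a point of $T$ over $o$, and move it towards $o$ by a one-parameter subgroup in the relative interior of the cone over $F$.

By \emph{local data} we mean the following:
\begin{itemize}
\item such a point $x$;
\item a holomorphic map $y$ to $T$, defined near $f_0(\partial\D)$ in $\V$, that is the identity on $X_0$;
\item a section $\sigma$ of $-K_{\X/B}$ on $\V$ that extends the toric section.
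\end{itemize}
Local data define $\Sc_t(m)$ and $\Phi_t$ as before, using disks in $\V\cap X_t$ whose boundary is close to that of $f_0$.

\begin{lemma}\label{lem:local}
For any local data, and for small $\delta$ and then small $t\ne0$, the map $\Phi_t$ is proper and Fredholm of index zero. Its degree is $c_m$.
\end{lemma}

\begin{proof}
Apply the maximum principle to the coordinates of the ball. It shows that the disks stay in a compact subset of $\V$, and that they converge uniformly whenever their boundary values do. In particular no sphere bubbles off.

Consider a sequence of disks with $t\to0$. Its boundary values are bounded in $\HH$, so a subsequence converges uniformly. By Hurwitz's theorem applied to $\sigma^\ell$, the limit meets $D_0$ only at the origin. It therefore has the form $x\zeta^me^k$ with $k$ holomorphic. As in Lemma~\ref{lem:key}, it follows that $h_-\to0$ uniformly outside a slightly smaller circle. The proofs of Propositions~\ref{prop:fred} and~\ref{prop:proper} now apply.

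These estimates are uniform over compact families of data, so the degree is constant along a path of data. Two choices of $\sigma$ are joined by a segment. Two choices $y,y'$ are joined by $y^{1-s}y'^s$, since $y'/y$ is close to $1$ for small $t$. So we may assume that $y$ and $\sigma$ are the restrictions of the global ones.

For $m\ne0$, the global Propositions~\ref{prop:fred} and~\ref{prop:proper} hold for every $x\in T$, with $\Omega$ enlarged accordingly. Moving $x$ along a path from $L_0$ shows that the global degree at our $x$ is $c_m$.

It remains to see that the global and local spaces coincide. Since $m\in\partial P$, some exponent $\ell+\langle u,m\rangle$ is zero. So the limits of the global lifts $G$ do not vanish at the origin. The global disks thus converge uniformly to disks $x\zeta^me^k$, and they lie in $\V$ for small $\delta$ and $t$.
\end{proof}

This proves Theorem~\ref{thmC}(1).

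Next we pass to the index one cover $\widetilde\V\to\V$ of the canonical class. It is \'etale over the smooth locus. By the Cohen--Macaulay property in the proof of Lemma~\ref{lem:lift}, its central fiber is the index one cover of the germ $(X_0,o)$.

That cover is toric. Choose $u_F\in M_\Q$ of least denominator with $u_F=1$ on $F$. The cover is defined by the cone over $F$ in the lattice
\[
N_F=\{v\in N:\langle u_F,v\rangle\in\Z\},
\]
which contains $F\cap N$.

Choose a lift of $x$. Every disk in $\Sc_t(m)$ lies in a smooth fiber, so it has a unique lift whose value at $1$ is near the lift of $x$. The lifted disk has the same function $h$. Hence Lemma~\ref{lem:local} also holds for local data on $\widetilde\V$.

\subsection{Minkowski decompositions}

Choose a vertex $v_0$ of $F$, and split
\[
N_F=\Z v_0\oplus N'\oplus N'',
\]
where $N'$ is the lattice of directions along $F$ and $u_F$ vanishes on $N''$. Put $T''=N''\otimes\C^*$.

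Suppose that $F=v_0+F_1+\dots+F_k$, where the $F_i\subset N'_\R$ are unimodular lattice simplices. Let $e_1,\dots,e_k$ be the basis of $\Z^k$. Let $Y$ be the affine toric variety of the cone in $N'_\R\oplus\R^k$ spanned by the sets $F_i\times\{e_i\}$. Write $w_i$ for the character dual to $e_i$. By Altmann \cite{Al95}, the subvariety $\{w_1=\dots=w_k\}$ of $Y\times T''$ is the toric variety of the cone over $F$.

\begin{definition}\label{def:mink}
The deformation is of \emph{Minkowski type} at $o$ for this decomposition if, after a base change in $t$, the germ $\widetilde\V$ is isomorphic, as a deformation of its central fiber, to
\[
\{w_1-a_1=\dots=w_k-a_k\}\subset Y\times T''\times\Delta .
\]
Here the $a_i=a_i(t,\xi)$, with $\xi\in T''$, are holomorphic functions that vanish at $t=0$ and take pairwise distinct values wherever $t\neq0$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thmC}(2)]
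Let $w$ be the common value of the $w_i-a_i$. Let $y'$ be the $N'\otimes\C^*$ component of the open torus of $Y$. As local data we take $y=(w,y',\xi)$ and a section $\sigma$ with divisor $\{w=0\}$. Write $x=(x^0,x',x'')$ accordingly.

Fix any value $h_+=(h^0,h',h'')$ in $\mathsf B$, and let $f$ be a preimage. The function $w\circ f$ is holomorphic, with only a simple zero at the origin. The map $\xi\circ f$ is holomorphic into $T''$. So these components of $h$ have no negative modes, and
\[
w\circ f=x^0\zeta e^{h^0},\qquad \xi\circ f=x''e^{h''}.
\]
The functions $w_i\circ f=w\circ f+a_i(t,\xi\circ f)$ are therefore determined by $h_+$. By Rouch\'e's theorem, each has a single simple zero $\zeta_i$, which is close to $0$. The $\zeta_i$ are distinct because the $a_i$ are.

Away from the $\zeta_i$, the disk lies in the open torus of $Y$. At $\zeta_i$, its order of vanishing is a lattice point $(v_i,e_i)$ of the defining cone. So $v_i$ is a lattice point of $F_i$, that is, a vertex. Consequently
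\[
y'\circ f=x'\,e^{g}\prod_i(\zeta-\zeta_i)^{v_i}
\]
with $g$ holomorphic on $\D$. On $\partial\D$ this equals
\[
x'\,\zeta^{\sum v_i}\exp\Bigl(g+\sum_iv_i\log(1-\zeta_i/\zeta)\Bigr).
\]
The logarithms have only negative modes. Hence $m=v_0+\sum v_i$ and $g=h'$.

Conversely, for small $t$, each tuple of vertices with $v_0+\sum v_i=m$ defines an element of $\Phi_t^{-1}(h_+)$ by these formulas. So every value of $\Phi_t$ has one preimage for each such tuple. By Lemma~\ref{lem:local}, $c_m$ is the number of these tuples, which is the coefficient of $z^m$ in the stated product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(3)]
The central fiber of $\widetilde\V$ is the hypersurface $\{b_1b_2=w^k\}\times T''$. Apply the Morse lemma with parameters and the Weierstrass preparation theorem. A change of coordinates that is the identity at $t=0$ brings the family to the form
\[
b_1b_2=w^k+\sum_{j<k}g_j(t,\xi)\,w^j,\qquad g_j(0,\xi)=0 .
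\]
The fibers with $t\ne0$ are smooth. By Sard's theorem, so are their general slices $\xi=\mathrm{const}$. Hence the discriminant of the right side is not identically zero.

Move $o$ to a general point of $O_F$. There the discriminant is a power of $t$ times a unit. After a base change in $t$, the right side factors as $\prod_i(w+a_i(t,\xi))$, with the $a_i$ distinct for $t\ne0$.

This is the family of Definition~\ref{def:mink} for the decomposition of $F$ into $k$ unit segments, for which $Y=\{b_1b_2=w_1\cdots w_k\}$. Now apply part (2).
\end{proof}

\appendix
\section{Polygon spaces}\label{app}

We apply the results to the caterpillar degeneration of the space of equilateral $(n+3)$-gons, with $n$ even. Here $N=\Z^n$. By \cite[\S\S4--5]{KLZ}, the vertices of $P$ are
\[
e_1,\qquad e_n,\qquad \pm(e_j-e_{j+1}),\qquad -e_j-e_{j+1}\qquad(1\le j<n),
\]
and the remaining nonzero lattice points are $-e_1,\dots,-e_n$.

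The points $-e_1$ and $-e_n$ are the midpoints of edges of lattice length two. By Theorem~\ref{thmC}(3), their coefficients are $2$.

For $1<j<n$, the point $-e_j$ is the center of the square face $F$ with vertices $-e_j\pm e_{j-1}$ and $-e_j\pm e_{j+1}$. The transversal singularity along $O_F$ is the anticanonical cone over $\PP^1\times\PP^1$. Its versal deformation is the one-parameter family given by the decomposition of the square into two primitive segments \cite{Al97}.

Our family is induced from that one by a function of $(t,\xi)$ that vanishes at $t=0$. This function is not identically zero, since the general fiber is smooth. At a general point of $O_F$ it is a power of $t$ times a unit, so the deformation is of Minkowski type there. Theorem~\ref{thmC}(2) gives
\[
W_F=z_j^{-1}\,(z_{j-1}+z_{j+1})\bigl(1+z_{j-1}^{-1}z_{j+1}^{-1}\bigr),
\]
in which $z_j^{-1}$ has coefficient $0$. Together with Theorem~\ref{thmA}, we obtain
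\[
W_L=z_1+\frac2{z_1}+z_n+\frac2{z_n}+\sum_{j=1}^{n-1}\Bigl(\frac{z_j}{z_{j+1}}+\frac{z_{j+1}}{z_j}+\frac1{z_jz_{j+1}}\Bigr).
\]
This agrees with the potential computed in \cite{KLZ}.

\end{document}
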